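# The sign and the basis-independent size of kinetic mixing effects at two-loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the B-L extension of the Standard Model have found points at which kinetic mixing changes the verdict on vacuum stability. We prove statements about the full two-loop equations that hold on a continuous region of parameter space. If the scalar mixing angle vanishes and $\tilde g g'\ge0$ at the input scale, kinetic mixing never destabilizes the Higgs direction, and it stabilizes every point of the stability boundary obtained without it. In the singlet direction, we prove that it can create an instability. We also bound, for any number of U(1) factors, the mixing that no constant redefinition of the charges removes. In the B-L model this remainder is generically nonzero, but it is below $0.0062$ throughout the region studied.

## I. Introduction

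The two-loop renormalization group equations (RGEs) of a general gauge theory [2] have been extended to several U(1) factors with kinetic mixing [3], and higher orders are now available [4]. For the Standard Model (SM) with gauged B-L, the two-loop system was obtained in [5,6]. Its consequences for vacuum stability have been explored numerically [1,5,7]. In particular, Lyonnet [1] compared runs with and without mixing and found benchmark points where the two disagree on stability.

Two one-loop mechanisms by which a $Z'$ helps stability were identified in [8]: it adds to the beta function of the Higgs quartic $\lambda_1$, and it lowers the top Yukawa coupling. They do not fix the sign of the effect of mixing. Near $\lambda_1=0$ the positive one-loop term in $\beta_{\lambda_1}$ is quadratic in the mixed coupling $\tilde g$, whereas negative two-loop terms are linear in it.

The size of the mixing also depends on the basis of charges. At one loop a constant change of basis removes it altogether [9]. At two loops it is expected to return [10].

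We prove three results that, to our knowledge, are new.

1. Mixing shifts $y_t$ down and $\lambda_1/y_t^2$ up, by at least explicit amounts. The change of verdict in the Higgs direction therefore occurs along the whole stability boundary, and always in the same sense (Theorem 1).
2. In the singlet direction the opposite change of verdict occurs (Theorem 2).
3. The mixing that survives every constant change of basis obeys a general two-loop bound (Theorem 3).

Sec. II fixes the formalism and Sec. III describes the model. The results are stated and proved in Sec. IV, and Sec. V concludes. No equation is integrated numerically.

## II. Kinetic mixing at two-loop

Let $G_{\rm ab}$ be the matrix of Abelian gauge couplings and put $A=G_{\rm ab}G_{\rm ab}^T$. Then $K=A^{-1}$ is the kinetic matrix. We set $\kappa=1/(16\pi^2)$ and $t=\kappa\ln(\mu/M_Z)$, and a dot denotes $d/dt$. The scale $10^{19}$ GeV corresponds to $t\simeq0.2485$. At two loops,

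$$\dot K=-2\hat B,\qquad \hat B=B+\kappa D, \tag{2.1}$$

where $B$ is constant and $D$ is linear in the squared gauge and Yukawa couplings.

In a constant basis $\{e_i\}$ the mixing parameters are

$$\epsilon_{ij}(t)=\frac{e_i^TKe_j}{(e_i^TKe_i\;e_j^TKe_j)^{1/2}},\qquad i\ne j .$$

We define the *irreducible mixing* on $[0,T]$ by

$$\epsilon_*=\inf_{\{e_i\}}\ \max_{t\le T,\ i\ne j}|\epsilon_{ij}(t)| . \tag{2.2}$$

## III. SM B-L

### A. Lagrangian and beta functions

We use the model and conventions of [1,5]. The SM is supplemented by three right-handed neutrinos and a singlet $\chi$ of B-L charge 2. The Abelian part of the covariant derivative is $gYB_\mu+[\tilde gY+g'(B-L)]B'_\mu$. The quartic potential is

$$\lambda_1(H^\dagger H)^2+\lambda_2|\chi|^4+\lambda_3H^\dagger H|\chi|^2 .$$

The Yukawa couplings retained are $y_t$ and a universal Majorana coupling $y_N$. We abbreviate

$$s=g_3^2,\quad w=g_2^2,\quad x=y_t^2,\quad n=y_N^2,\quad (\lambda,\ell,p)=(\lambda_1,\lambda_2,\lambda_3),$$

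$$z=\tilde g^2,\qquad a=A_{11}=g^2+z,\qquad b=A_{12}=\tilde gg',\qquad c=A_{22}=g'^2 .$$

Note that $b^2=cz$. In these variables the $\overline{\rm MS}$ equations [2,3,5,6] are as follows.

In the gauge sector, $(B_{11},B_{12},B_{22})=(\frac{41}6,\frac{16}3,12)$ and

$$\begin{aligned}
D_{11}&=\tfrac{199}{18}a+\tfrac{164}9b+\tfrac{92}9c+\tfrac92w+\tfrac{44}3s-\tfrac{17}6x,\\
D_{12}&=\tfrac{82}9a+\tfrac{184}9b+\tfrac{112}9c+6w+\tfrac{16}3s-\tfrac53x,\\
D_{22}&=\tfrac{92}9a+\tfrac{224}9b+\tfrac{800}9c+12w+\tfrac{32}3s-\tfrac43x-12n,\\
\tfrac{d}{dt}s^{-1}&=14-2\kappa\left(\tfrac{11}6a+\tfrac43b+\tfrac43c+\tfrac92w-26s-2x\right),\\
\tfrac{d}{dt}w^{-1}&=\tfrac{19}3-2\kappa\left(\tfrac32a+4b+4c+\tfrac{35}6w+12s-\tfrac32x\right).
\end{aligned}\tag{3.1}$$

The top coupling obeys $\dot x=x\Gamma$, with

$$\begin{aligned}
\Gamma={}&9x-16s-\tfrac92w-\tfrac{17}6a-\tfrac{10}3b-\tfrac43c+2\kappa Y_2,\\
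Y_2={}&-12x^2+x\left(36s+\tfrac{225}{16}w+\tfrac{131}{16}a+\tfrac{25}4b+3c-12\lambda\right)+6\lambda^2+\tfrac12p^2\\
&-108s^2+9sw-\tfrac{23}4w^2+\tfrac19s(19a-20b-8c)+\tfrac34w(3b+c-a)\\
&+\tfrac{1187}{216}a^2+\tfrac{502}{27}ab+\tfrac{203}9b^2+\tfrac{91}{12}ac+\tfrac{665}{27}bc+\tfrac{203}{27}c^2 .
\end{aligned}\tag{3.2}$$

As in studies of infrared fixed points [11], we follow the ratio $r=\lambda/x$. It satisfies $x\dot r=\dot\lambda-\lambda\Gamma=\Phi_0+\Phi_b+\Pi$, where

$$\begin{aligned}
\Phi_0={}&24\lambda^2+3\lambda x-6x^2+\lambda\left(16s-\tfrac92w-\tfrac16a+\tfrac43c\right)+G+\kappa\textstyle\sum_{k=0}^3\Psi_k,\\
\Phi_b={}&\tfrac{10}3\lambda b+\kappa b\Big[\lambda\left(\tfrac{25}6x+\tfrac{40}9s-\tfrac92w-\tfrac{284}{27}a-\tfrac{100}9b-\tfrac{1330}{27}c\right)\\
&\qquad\qquad-\tfrac{20}3x^2-x(10a+4b-6w)-(a+w)\left(\tfrac{32}3a+13b\right)\Big],\\
\Pi={}&p^2\left[1+\kappa(32c-12n-11\lambda-4p)\right]+20\kappa pb^2 .
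\end{aligned}\tag{3.3}$$

Here $G=\frac98w^2+\frac34wa+\frac38a^2$, and $\Psi_k$ has degree $k$ in $(\lambda,x)$:

$$\begin{aligned}
\Psi_3={}&-324\lambda^3-120\lambda^2x+21\lambda x^2+30x^3,\\
\Psi_2={}&\lambda^2(108w+36a)+\lambda x\left(8s-\tfrac{45}8w-\tfrac{53}{24}a+\tfrac23c\right)-x^2\left(32s+\tfrac83a+\tfrac83c\right),\\
\Psi_1={}&\lambda\Big[216s^2-18sw+\tfrac{19}8w^2-\tfrac19s(38a-16c)+w\left(\tfrac{45}4a-\tfrac32c\right)\\
&\quad+\tfrac{3287}{216}a^2-\tfrac{91}6ac-\tfrac{406}{27}c^2\Big]+x\left(-\tfrac94w^2+\tfrac{21}2wa-\tfrac{19}4a^2\right),\\
\Psi_0={}&\tfrac{305}{16}w^3-\tfrac{289}{48}w^2a-\tfrac{559}{48}wa^2-\tfrac{379}{48}a^3 .
\end{aligned}$$

The portal coupling obeys $\dot p=\gamma p+\sigma$, with

$$\begin{aligned}
\gamma={}&12\lambda+8\ell+4p+6x+12n-\tfrac92w-\tfrac32a-24c+\kappa\gamma_2,\\
\gamma_2={}&-60\lambda^2-40\ell^2-72\lambda p-48\ell p-11p^2-n(96\ell+24p+72n-30c)\\
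&+x\left(40s+\tfrac{45}4w+\tfrac{85}{12}a+\tfrac{25}3b+\tfrac{10}3c-72\lambda-12p-\tfrac{27}2x\right)\\
&+\lambda(72w+24a)+256c\ell+p(3w+a+16c)-\tfrac{145}{16}w^2+\tfrac{15}8wa\\
&+\tfrac{557}{48}a^2+\tfrac{40}3ab+\tfrac{497}3b^2+\tfrac{640}3bc+672c^2,\\
\sigma={}&12b^2+\kappa b^2\left(120\lambda+80\ell+48n-76x-45w-\tfrac{713}3a-\tfrac{512}3b-656c\right)\\
&-\kappa\left(\tfrac{512}3abc+160xbc+64xc^2\right).
\end{aligned}\tag{3.4}$$

Finally, in the singlet sector,

$$\begin{aligned}
\dot n={}&n(20n-12c)+2\kappa n\left(-44n^2+206nc-32n\ell+4\ell^2+p^2-127c^2-\tfrac{32}3bc-\tfrac{35}6b^2\right),\\
\dot\ell={}&20\ell^2+2p^2-48c\ell+96c^2+24n\ell-48n^2\\
&+\kappa\Big[-240\ell^3-20\ell p^2-8p^3+448c\ell^2+p^2(12w+4a-12x)+40pb^2\\
&\quad+\ell\left(2112c^2+\tfrac{1280}3bc+\tfrac{844}3b^2\right)-7168c^3-\tfrac{8192}3bc^2-\tfrac{5344}3b^2c\\
&\quad+n\left(-240\ell^2+48n\ell+120c\ell+768n^2+192nc+768c^2\right)\Big].
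\end{aligned}\tag{3.5}$$

### B. Parameters and stability

As in [1], the inputs are given at $M_Z$ and thresholds are neglected. We allow

$$\begin{gathered}
1.45\le s\le1.5,\qquad 0.42\le w\le0.43,\qquad 0.125\le g^2\le0.13,\\
0.8\le x\le1,\qquad\lambda\ge\tfrac18,\qquad g'>0,\qquad\tilde g\ge0 .
\end{gathered}\tag{3.6}$$

These ranges contain the measured SM couplings. A vanishing scalar mixing angle, $\theta=0$, means $p(0)=0$.

The *mixed run* solves the full system. The *unmixed run*, marked by a bar, sets $\tilde g=0$ in all the polynomials above and drops the equation for $\tilde g$. All its other inputs are those of the mixed run. We write $\delta s=s-\bar s$, and so on. A prescription that also discards off-diagonal charge traces would remove in addition a term $\frac{200}{27}ac$ from $Y_2$. We keep that term in both runs.

Throughout, $T\le\frac14$ is any value such that both runs obey the weak-coupling cut

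$$a<\tfrac12,\qquad c<\tfrac18,\qquad n<\tfrac1{16},\qquad|\lambda_i|<\tfrac14\qquad\text{on }[0,T]. \tag{3.7}$$

The quartic potential is positive if and only if $\lambda_1>0$, $\lambda_2>0$ and $\lambda_3>-2\sqrt{\lambda_1\lambda_2}$ [12]. The condition $4\lambda_1\lambda_2>\lambda_3^2$ used in [1] is thus not needed when $\lambda_3>0$. We call the first two conditions stability in the Higgs direction and in the singlet direction.

## IV. Effect of kinetic mixing at two-loop

Unless another argument is given, each decimal bound below follows by inserting the endpoints of the allowed ranges in a polynomial of Sec. III.

### A. Running of the parameters

**Lemma 1.** *For any $\theta$, both runs satisfy on $[0,T]$*

$$\begin{gathered}
0.23\le s\le1.5,\qquad 0.25\le w\le0.43,\qquad \tfrac18\le g^2\le0.2404,\qquad 0\le b\le0.22,\\
x\le1,\qquad s\ge0.7x,\qquad g^2+w\ge0.46,\qquad B_{ij}\le\hat B_{ij}\le1.033\,B_{ij}.
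\end{gathered}\tag{4.1}$$

*The couplings $s,w,x$ decrease, and $g^2,b,c,z$ do not decrease. In the mixed run $\omega=\tilde g/g'\ge\frac{32}3g^2t$, so that*

$$b\ge\tfrac43ct,\qquad z\ge\tfrac{16}9ct^2,\qquad\tfrac{32}3g^2b\le z/t . \tag{4.2}$$

*Proof.* We assume the bounds on $s,w,g^2,b,x$ and $s/x$ up to a given $t$, and show that they persist.

The cut gives $z<\frac38$, hence $b^2<\frac3{64}$. The entries $D_{11},D_{12},D_{22}$ are nonnegative and at most $35,\ 22,\ 43$ respectively. This proves the bound on $\hat B$.

Since $K_{11}=g^{-2}$ and $K_{12}=-\omega/g^2$, Eq. (2.1) reads

$$\tfrac d{dt}g^{-2}=-2\hat B_{11},\qquad\tfrac d{dt}(\omega/g^2)=2\hat B_{12},\qquad\dot c=2(\hat B_{11}b^2+2\hat B_{12}bc+\hat B_{22}c^2). \tag{4.3}$$

This gives the bound on $\omega$ and the monotonicity of the Abelian couplings. Together with (3.1), it also gives

$$\begin{gathered}
7.69-14.12t\le g^{-2}\le8-\tfrac{41}3t,\\
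14\le\tfrac d{dt}s^{-1}\le14.52,\qquad6\le\tfrac d{dt}w^{-1}\le\tfrac{19}3 .
\end{gathered}\tag{4.4}$$

The ranges of $s,w,g^2$ follow. Moreover $19g^{-2}+41w^{-1}\le250$, so the Cauchy–Schwarz inequality yields $g^2+w\ge(\sqrt{19}+\sqrt{41})^2/250>0.46$.

Because $-12x^2+38xs-82s^2\le0$, we have $Y_2+26s^2+2xs\le30$. Hence $\Gamma\le9x-16s-1.09<0$. For $m=s/x\ge0.7$, the same bound gives

$$\dot m\ge2s(m-4.5)+0.76 .$$

By (4.4), $\exp(2\int_0^ts)\le(1+21t)^{1/7}$. Therefore

$$m\ge4.5-3.05(1+21t)^{1/7}+0.76t .$$

The right side decreases on $[0,\frac14]$ and exceeds $0.72$ at $t=\frac14$. ∎

**Lemma 2.** *Let $\theta=0$. As long as $\lambda,\bar\lambda\ge0$, one has $p^2\le5z$ and $|\bar p|\le3.2\,\bar c^2t$.*

*Proof.* In (3.4), $\gamma_2\le140$ and so $\gamma<13$. Also

$$|\sigma|\le12.4b^2+1.6bc+0.41c^2\le3b+0.41c^2 .$$

The last expression does not decrease with $t$, and $(e^{13t}-1)/13\le7.7t$. Thus $|p|\le7.7t(3b+0.41c^2)$ in either run. Setting $b=0$ gives the bound on $\bar p$. For the mixed run, $b\le\sqrt{z/8}$ and (4.2) give $|p|\le2.2\sqrt z$. ∎

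We now compare the two runs, using

$$u=\ln(\bar x/x),\qquad\varphi=\tfrac{17}6\delta a+\tfrac{10}3b+\tfrac43\delta c .$$

**Lemma 3.** *Let $\theta=0$, and suppose that $0\le\bar r\le r\le\frac13$ on $[0,t]$. There, $\delta(g^2),\delta c,\delta s,\delta w$ and $u$ are nonnegative, and*

$$\dot u\ge\tfrac45\varphi,\qquad\delta s\le0.06u,\qquad\delta w\le0.02u,\qquad\delta c\le6u,\qquad u\ge b\min(t,\tfrac1{50}). \tag{4.5}$$

*This remains true if $\lambda(0)>\bar\lambda(0)$.*

*Proof.* We use the comparison principle for cooperative systems [13]: if $\dot y=M(t)y+f$, where $M$ has nonnegative off-diagonal entries, $f\ge0$ and $y(0)=0$, then $y\ge0$.

Take $y=(\delta(g^2),\delta c,\delta s,\delta w,u)$, with $\delta a=\delta(g^2)+z$. The mean value theorem puts its equation in the required linear form, and we check the signs.

By (3.1) and (4.3), the rate of each gauge coupling increases with the other gauge couplings and decreases with $x$. The only remaining term is $-24\kappa c^2\delta n$ in $\delta\dot c$. From (3.5), $|\dot n|\le0.1$, so this term is at most $0.031c^2t$ in modulus. It is dominated by the source $4\hat B_{12}bc\ge28c^2t$.

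Next, $\dot u=\bar\Gamma-\Gamma$. Regard $\Gamma$ as a function of $r$ rather than $\lambda$. It increases with $x$ and decreases with $s$, $w$ and $r$. Furthermore

$$\partial_aY_2\le22,\qquad\partial_bY_2\le30,\qquad\partial_cY_2\le15,\qquad\kappa p^2\le0.032z .$$

The principle therefore applies and $y\ge0$. The same bounds give

$$\dot u\ge\varphi-0.32\,\delta a-0.39\,b-0.2\,\delta c\ge\tfrac45\varphi .$$

Thus $u$ does not decrease, $\int_0^t\varphi\le\frac54u$ and $\int_0^tu\le\frac14u$.

Let $S$ and $W$ be the maxima of $\delta s$ and $\delta w$ on $[0,t]$. Integrating the differences of the last two equations of (3.1) gives

$$S\le0.029(1.75u+1.125W),\qquad W\le0.0024(4.125u+1.5W+3S).$$

These imply the stated bounds on $\delta s$ and $\delta w$. Inserting them in (4.3), and using $ct\le\frac34b$ for the $\delta n$ term, gives

$$\delta\dot c\le0.003\,\delta a+5.9\,b+6.25\,\delta c+0.001u\le4.7\varphi+0.001u .$$

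Hence $\delta c\le6u$.

Finally, (4.3) gives

$$\dot b/b=2\,{\rm Tr}(\hat BA)+2\hat B_{12}g^2/\omega\le15.1+1.04/t .$$

With $h=\min(t,\frac1{50})$ we obtain $\frac d{dt}(hb)\le2.35b\le\frac83b\le\dot u$. ∎

### B. Stability in the Higgs direction

**Theorem 1.** *Assume (3.6), (3.7) and $\theta=0$. Let $0<t\le T$, and suppose that $\bar\lambda_1\ge0$ on $[0,t]$. Then either $\lambda_1(t)\ge y_t^2(t)/3$, or both*

$$\ln\frac{\bar y_t^2}{y_t^2}\ \ge\ \frac45\int_0^t\left(\frac{17}6\tilde g^2+\frac{10}3\tilde gg'\right)dt' \tag{4.6}$$

*and*

$$\frac{\lambda_1}{y_t^2}-\frac{\bar\lambda_1}{\bar y_t^2}\ \ge\ \int_0^t\left(\frac32y_t^2\ln\frac{\bar y_t^2}{y_t^2}+\frac{\tilde g^2}{100}\right)dt'\ >0 . \tag{4.7}$$

*In either case $\lambda_1(t)>0$.*

*Proof.*

*Step 1: derivatives of $\Phi_0$.* We work in the box given by $0\le r\le\frac13$, $0<x\le1$, $\frac18\le a\le\frac12$, $c\le\frac18$ and the ranges of $s,w$ in (4.1). There

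$$\Psi_3\le31x^3,\qquad\Psi_2\le7.2x^2,\qquad\Psi_0\ge-21.1\,aG .$$

In particular $G+\kappa\Psi_0\ge0.93G$. At fixed $r$, a term of degree $k$ in $(\lambda,x)$ contributes $1-k$ times itself to $-x^2\partial_x(\Phi_0/x)$. Therefore

$$-x^2\,\partial_x(\Phi_0/x)\big|_r\ge(6-3r-24r^2-0.44)x^2\ge(5.5-11r)x^2 . \tag{4.8}$$

Direct differentiation, with $\lambda\le x/3$, gives

$$\begin{aligned}
\partial_\lambda\Phi_0&\ge44\lambda+2.9x+15.9s-4.5w-0.1>0,\\
\partial_s\Phi_0&\ge-0.21x^2,\\
\partial_w\Phi_0&\ge0.62-1.6x\ge-1.1x^2,\\
\partial_c\Phi_0&\ge-0.017x^2,\\
\partial_a\Phi_0&\ge0.658(a+w)-0.191\lambda-0.0135x-0.017x^2 .
\end{aligned}\tag{4.9}$$

The last line uses $\partial_a\Psi_0\ge-14.5(a+w)$. For $\lambda\le\frac14$, its right side is at least $0.658(a+w)-0.08$, which is positive.

*Step 2: the terms $\Phi_b$ and $\Pi$.* From (3.3),

$$\Phi_b\ge3.2\lambda b-\kappa b\left[\tfrac{20}3x^2+x(10a+4b-6w)+(a+w)\left(\tfrac{32}3a+13b\right)\right]. \tag{4.10}$$

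Substituting $a=g^2+z$ and $b^2=cz$ gives

$$\begin{gathered}
\Phi_b\ge(3.2\lambda-0.043x^2)b-J-0.045z,\\
J=\kappa b\left[x(10g^2-6w)+\tfrac{32}3g^2(g^2+w)\right].
\end{gathered}\tag{4.11}$$

By (4.4), $10g^2<6w$ for $t\le\frac18$, and $g^2\le0.1351$ for $t\le\frac1{50}$. For $t>\frac18$, Eq. (4.2) gives $J\le8\kappa z(g^2+w+1)$. Using (4.2) also on the intermediate range, we find

$$J\le\begin{cases}0.0052\,b,&t\le\frac1{50},\\[2pt]0.317\,(g^2+w)\,z,&t>\frac1{50}.\end{cases} \tag{4.12}$$

Completing the square in $p$ shows that $\Pi\ge-10^{-4}z$.

*Step 3: two barriers.* Integrate the first line of (4.9) from $\lambda=0$, and add (4.10). For $0\le r\le\frac13$ this gives

$$x\dot r\ge22\lambda^2+\lambda(2.9x+15.9s-4.5w-0.1)-6.33x^2+0.93G-0.02 . \tag{4.13}$$

At $r=\frac13$ we use $s\ge0.7x$. The right side is then at least

$$0.79x^2-1.64wx+1.04w^2+0.007>0 .$$

So once $r$ reaches $\frac13$, it never falls below that value.

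For $t\le\frac1{50}$, Eq. (4.4) gives $s\ge1.02$ and $w\ge0.398$. Then (4.13) yields

$$\dot r\ge r(2.9x+14.1)-6.33x+0.18/x\ge17r-6.15 ,$$

because the middle expression decreases with $x$. Since $r(0)\ge\frac18$ and $\Gamma\ge-32$,

$$r>\tfrac1{40}\quad\text{and}\quad x>0.4\qquad\text{for }t\le\tfrac1{50}. \tag{4.14}$$

*Step 4: comparison.* Suppose $r(t)<\frac13$. By Step 3, $r<\frac13$ on all of $[0,t]$. Raise $\lambda(0)$ in the mixed run by an amount $\eta>0$, small enough to preserve this inequality and the cut. Then $\rho=r-\bar r$ is initially positive. Lemmas 2 and 3 apply as long as $\rho\ge0$.

Since $\bar c\le c$, Lemma 2 and (4.2) give $\bar\Pi\le0.0117z$. As $\bar x\ge x$, it follows that

$$\Pi-(x/\bar x)\bar\Pi\ge-0.012z .$$

In $\Phi_0/x$, pass from the barred to the unbarred arguments in the order $x,r,s,w,c,a$. By (4.5), (4.8) and (4.9), the contributions to $x\dot\rho$ are bounded below as follows.

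| Variable changed | Lower bound |
|---|---|
| $x$ | $(5.5-11r)x^2u$ |
| $r$ | $0$ |
| $s,w,c$ | $-0.14\,x^2u$ |
| $a$, from $\bar g^2$ to $g^2$ | $0$ |
| $a$, from $g^2$ to $g^2+z$ | $[0.658(g^2+w)-0.08]z$ |

Adding (4.11) and the portal term, we obtain

$$x\dot\rho\ge(5.36-11r)x^2u+(3.2\lambda-0.043x^2)b-J+[0.658(g^2+w)-0.137]z . \tag{4.15}$$

There are three cases.

(i) If $t\le\frac1{50}$, Eq. (4.14) shows that the second term is at least $0.014b$. It therefore dominates $J$.

(ii) If $t>\frac1{50}$ and $r\ge\frac1{40}$, the second term is nonnegative. By (4.12), the last two terms sum to at least $(0.341\cdot0.46-0.137)z\ge z/100$.

(iii) If $t>\frac1{50}$ and $r<\frac1{40}$, the last two terms are bounded as in (ii). Since $b\le50u$, the first two sum to at least $2.9x^2u$.

In every case,

$$x\dot\rho\ge\tfrac32x^2u+z/100 .$$

So $\rho$ stays positive on $[0,t]$. Integrating, using $x\le1$ and letting $\eta\to0$ gives (4.7). Eq. (4.6) follows from $\dot u\ge\frac45\varphi$ and $\delta a\ge z$. ∎

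**Corollary.** *Fix $T$. Among the inputs with $\theta=0$ that obey (3.6) and (3.7), let $\mathcal S_{\rm mix}$ and $\mathcal S_0$ be those for which the Higgs direction is stable on $[0,T]$ with and without mixing. Then $\mathcal S_{\rm mix}$ contains a neighbourhood of the closure of $\mathcal S_0$.*

Indeed, $\bar\lambda_1\ge0$ on that closure, and $\mathcal S_{\rm mix}$ is open. Mixing thus changes the verdict at every boundary point of $\mathcal S_0$, and it never changes it from stable to unstable.

The benchmark $\mathcal B_1$ of [1] has $\theta=\tilde g=0$ and $g'=0.2$. Sec. IV A of that paper reports that $\lambda_1$ reaches zero when mixing is neglected. Its Sec. IV B instead attributes a zero of $\lambda_1$ to the inclusion of mixing. With our definition of the unmixed run, and within the cut, only the first behaviour is possible.

The hypothesis $\tilde g\ge0$ cannot be dropped from (4.7). At $t=0$ one has $x\dot\rho=\Phi_b+O(\tilde g^2)$, and the coefficient of $b$ in $\Phi_b$ exceeds $0.3$ at $\tilde g=0$. A small negative $\tilde g$ therefore reverses the ordering at the start of the run.

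### C. Stability in the singlet direction

**Theorem 2.** *Take $\theta=\tilde g(0)=0$ and $\frac1{10}\le T\le\frac14$. Fix SM inputs in (3.6) whose SM evolution obeys the cut. For every sufficiently small $y_N(0)>0$, and then every sufficiently small $g'(0)>0$, there is an open interval of values of $\lambda_2(0)$ for which $\bar\lambda_2>0$ on $[0,T]$ but $\lambda_2(T)<0$.*

*Proof.* With $\omega$ as a variable, both runs depend smoothly on $c_0=c(0)$, $n_0=n(0)$ and $\ell(0)$. By the implicit function theorem we can choose $\ell(0)$ so that $\bar\ell(T)=0$. Then

$$\bar\ell=48n_0^2(T-t)+O(n_0^3)+O(c_0),$$

and $\bar\ell$ is strictly decreasing.

Eq. (3.4) gives $p,\bar p=O(c_0^2)$, so the portal does not enter (3.5) at order $c_0^2$. By (4.3),

$$\delta c=c_0^2f+O(c_0^3),\qquad\dot f=2\hat B_{11}\omega^2+4\hat B_{12}\omega,\qquad f(0)=0 .$$

At order $c_0^2$, and to leading order in $n_0$, Eq. (3.5) gives

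$$\begin{aligned}
\delta\dot n&=-c_0^2n_0\left[12f+\kappa\left(\tfrac{64}3\omega+\tfrac{35}3\omega^2\right)\right],\\
\delta\dot\ell&=-96n_0\,\delta n+c_0^2\bar\ell\left[-48f+\kappa\left(\tfrac{1280}3\omega+\tfrac{844}3\omega^2\right)\right]+192\kappa c_0^2n_0^2f .
\end{aligned}$$

Hence $\ell(T)=c_0^2n_0^2[I+O(n_0)]+O(c_0^3)$, where

$$I=\int_0^T\left\{(T-t)\left[-1152f+\kappa(22528\omega+14624\omega^2)\right]+192\kappa f\right\}dt .$$

By Lemma 1, $22528\omega+14624\omega^2\le1071\dot f$ and $\frac43t\le\omega\le2.65t$. The latter gives $14t^2\le f\le38t^2$. Integrating by parts,

$$I\le\int_0^T\left[-1152(T-t)+1263\kappa\right]f\,dt\le T^3(102-1344T)<0 .$$

So $\ell(T)<0=\bar\ell(T)$. A slight increase of $\ell(0)$ makes $\bar\ell$ positive on $[0,T]$ and leaves $\ell(T)$ negative. ∎

The mechanism is that mixing raises $g'$. When $g'^2\ll y_N^4$, the term $-48g'^2\lambda_2$ responds more strongly to this than the term $96g'^4$.

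### D. Irreducible two-loop mixing

We now turn to $\epsilon_*$, first in an arbitrary theory with any number of U(1) factors. Matrix inequalities are meant in the sense of quadratic forms. Write $D=D_+-D_-$ with $D_\pm(t)$ nondecreasing, and let $V$ be the increase of $D_++D_-$ over $[0,T]$.

**Theorem 3.** *Let $\nu=\frac18\kappa T\max_t{\rm Tr}[A(t)V]$. If $\nu<\frac12$, then*

$$\epsilon_*\le\frac\nu{1-\nu}. \tag{4.16}$$

*In the B-L model, under (3.6) and (3.7) and for any $\theta$, one has $\epsilon_*<0.0062$. Outside an algebraic hypersurface of inputs, $\epsilon_*>0$ for every $T>0$.*

*Proof.* For a nondecreasing matrix function $F$, with total increase $\Delta F$,

$$\int_0^tF-\frac tT\int_0^TF=-\frac1T\int_0^t\!d\tau\int_t^T\!d\tau'\,[F(\tau')-F(\tau)] .$$

The right side lies between $-T\Delta F/4$ and $0$. Thus $\int_0^tF$ is within $\pm T\Delta F/8$ of an affine function of $t$. By (2.1),

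$$K=K_{\rm aff}+E,\qquad-P\le E\le P,\qquad P=\kappa TV/4,$$

with $K_{\rm aff}$ affine in $t$.

Since ${\rm Tr}(AP)\le2\nu<1$, the matrix $K_{\rm aff}$ is positive definite. As in the one-loop argument of [9], one constant basis then diagonalizes it for all $t$.

Fix $t$ and take two vectors of this basis, normalized so that $e_i^TKe_i=1$. Their mixing is $\epsilon=e_1^TEe_2$, and $e_1e_1^T+e_2e_2^T\le(1+|\epsilon|)A$. Applying $-P\le E\le P$ to $e_1\pm e_2$ gives

$$|\epsilon|\le\tfrac12\left(e_1^TPe_1+e_2^TPe_2\right)\le(1+|\epsilon|)\nu .$$

This proves (4.16).

In the B-L model, write

$$D=D_A+sD_s+wD_w-xD_x-nD_n .$$

The four constant matrices, read off from (3.1), are positive semidefinite. The Abelian part $D_A$ is a positive combination of terms $qq^T(q^TAq)$, where $q$ runs over the charge vectors. It is nondecreasing because $\dot A=2A\hat BA\ge0$. By Lemma 1 and $|\dot n|\le0.1$, we may take

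$$V\le D_A(T)+1.27D_s+0.18D_w+D_x+0.025D_n .$$

Term by term, ${\rm Tr}(AV)\le12.8+14.0+1.2+2.4+0.1<31$. Hence $\epsilon_*<0.0062$.

Suppose finally that $\epsilon_*=0$. Normalize a minimizing sequence of bases with respect to $K(0)$. By compactness, a limiting basis diagonalizes $K(t)$ for all $t$. Then $K,\dot K,\ddot K$ are linearly dependent, and the determinant formed from the three independent components of ${\rm adj}\,A$, $\hat B$ and $\dot D$ vanishes at $t=0$.

This determinant is a polynomial in the inputs. The coefficient of $as^2$ in it is

$$-14\left(\tfrac{41}6\cdot\tfrac{16}3-\tfrac{16}3\cdot\tfrac{44}3\right)\ne0 ,$$

so it vanishes only on a hypersurface. ∎

As an example, take the gauge inputs of $\mathcal B_1$ and run to $10^{19}$ GeV within the cut. Eqs. (2.1) and (4.1) give $K_{11}\ge4.16$, $K_{22}\ge18.8$ and $|K_{12}|\le2.76$. Thus $a\le0.27$, $b\le0.04$ and $c\le0.06$, so that ${\rm Tr}(AV)<9.9$ and

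$$\epsilon_*<0.002 .$$

In the basis $(Y,B-L)$, the same equations give

$$|\epsilon_{12}(T)|\ge\frac{32T/3}{\sqrt{(8-41T/3)(25-24T)}}>0.28 .$$

A constant redefinition of the charges therefore reduces the mixing by a factor of more than 140. The physical effects in Theorems 1 and 2 remain: in the new basis they arise because both scalars are charged under both U(1) factors.

## V. Conclusion

For the two-loop B-L equations with $\theta=0$ and $\tilde gg'\ge0$, we have shown that neglecting kinetic mixing errs in one direction only for the Higgs quartic, and that it does so along the entire stability boundary in the weak-coupling region. For the singlet quartic, neglecting it can hide an instability. The part of the mixing that is independent of the charge basis is generically nonzero at two loops, but smaller than $0.0062$.

The theorems concern the running couplings at two loops without thresholds, as in [1], and their constants are not optimal. Theorems 1 and 2 treat the two axes in field space and not the condition on $\lambda_3$. We have not proved Theorem 1 for $\theta\ne0$. That hypothesis enters only through Lemma 2, which would have to be replaced by a comparison of the portal couplings of the two runs.
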